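\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Fourier decay and local smoothing]{Fourier decay and the failure of local smoothing for polynomial hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $h>2$ we construct a polynomial hypersurface with Fourier decay of order $1/h$ whose averages gain strictly fewer than $1/p$ derivatives on $L^p$ for some $p>h$, even after integration in the dilation parameter. Hence the Sobolev, local smoothing and variational forms of the Stein--Iosevich--Sawyer conjecture fail for every decay rate below $1/2$.
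\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\phi:\R^n\to\R$ be smooth, put $\Gamma(x)=(x,1+\phi(x))$, and let $\psi\in C_c^\infty(\R^n)$ be nonnegative. Let $\mu$ be the image of $\psi\,dx$ under $\Gamma$, and consider the averages
$$
A_tf=\int_{\R^n}f(\,\cdot-t\Gamma(x))\psi(x)\,dx,\qquad t>0,
$$
of a function $f$ on $\R^{n+1}$. A long-standing problem is to decide which $L^p$ estimates for $A_t$ follow from the decay condition
\begin{equation}\label{eqn_decay}
|\hat\mu(\Xi)|\leq C(1+|\Xi|)^{-1/h},\qquad \Xi\in\R^{n+1}.
\end{equation}
For slow decay the expected answer for the maximal function is the following; see the introduction of \cite{Oh} for its history.

\begin{conj}[Stein for $h=2$; Iosevich and Sawyer for $h>2$]\label{conj_SIS}
If \eqref{eqn_decay} holds with $h\geq2$, then $f\mapsto\sup_{t>0}|A_tf|$ is bounded on $L^p(\R^{n+1})$ for every $p>h$.
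\end{conj}

Iosevich and Sawyer \cite{IS} treated convex hypersurfaces of finite line type, and Ikromov, Kempe and M\"uller \cite{IKM} treated surfaces in $\R^3$ under a transversality condition. Closely related to the conjecture are the Sobolev estimate
\begin{equation}\label{eqn_sobolev}
\|A_1f\|_{L^p_s(\R^{n+1})}\leq C\|f\|_{L^p(\R^{n+1})}
\end{equation}
and the weaker local smoothing estimate
\begin{equation}\label{eqn_ls}
\left(\int_1^2\|A_tf\|^p_{L^p_s(\R^{n+1})}\,dt\right)^{1/p}\leq C\|f\|_{L^p(\R^{n+1})}.
\end{equation}
The latter, with some $s>1/p$, implies the maximal estimate. Oh \cite{Oh} recently proved the case $h=2$ of Conjecture \ref{conj_SIS}, for hypersurfaces of finite type in all dimensions, by obtaining \eqref{eqn_ls} with some $s>1/p$ for every $p>2$. For $h>2$ he obtained it for all sufficiently large $p$.

In low dimensions the exponent $h$ also governs \eqref{eqn_sobolev}. For plane curves see Seeger \cite{Seeger}. For small pieces of real analytic surfaces in $\R^3$, with density positive at the centre, Greenblatt \cite{G1} proved \eqref{eqn_sobolev} in the whole trapezoid $s<\min\{1/h,1/p,1-1/p\}$. In higher dimensions he found smaller trapezoids, which under additional hypotheses give the optimal order on an interval of exponents around $p=2$; see \cite{G2}, and also \cite{G3,G4}. These results leave open whether the threshold $p>h$ is the correct one for smoothing in every dimension.

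\begin{ques}\label{ques_main}
Suppose that \eqref{eqn_decay} holds with $h\geq 2$. Does \eqref{eqn_sobolev}, or at least \eqref{eqn_ls}, hold whenever $h<p<\infty$ and $s<1/p$?
\end{ques}

For $h=2$ the answer is yes, by interpolation between $L^2$ and $L^\infty$. In higher codimension the analogous question has a negative answer. A nondegenerate curve in $\R^k$ has Fourier decay of order $1/k$. For $p\geq2$, Beltran, Guo, Hickman and Seeger \cite[Proposition 3.3]{BGHS} showed that its Sobolev estimate requires $s\leq\frac1k(\frac12+\frac1p)$, and Beltran and Hickman \cite{BH} showed that its local smoothing estimate requires $s\leq\frac1k(\frac12+\frac2p)$. The second condition improves on $s\leq 1/k$ only for $p>4$. The sharp local smoothing and maximal estimates for such curves are in \cite{GMO} and \cite{GOS}. We know of no earlier counterexample among hypersurfaces.

\subsection{Main result}
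We answer Question \ref{ques_main} in the negative for every $h>2$. The same examples apply to the variation operator
$$
\mathcal V_pf=\sup_{J}\ \sup_{1\leq t_0<\dots<t_J\leq2}\left(\sum_{j=1}^J|A_{t_j}f-A_{t_{j-1}}f|^p\right)^{1/p},
$$
which satisfies $\sup_{1\leq t\leq 2}|A_tf|\leq|A_1f|+\mathcal V_pf$. Given a neighbourhood $\mathcal U$ of the origin, call $\psi$ \emph{admissible} if $\psi\in C_c^\infty(\mathcal U)$, $\psi\geq0$ and $\psi(0)>0$.

\begin{thm}[Main theorem]\label{thm_main}
Let $h>2$. There are an integer $n$, a polynomial $\phi$ on $\R^n$, a neighbourhood $\mathcal U$ of the origin, and exponents $h<p<\infty$ and $s<1/p$ with the following property. For every admissible $\psi$ the decay estimate \eqref{eqn_decay} holds, both \eqref{eqn_sobolev} and \eqref{eqn_ls} fail, and $\mathcal V_p$ is unbounded on $L^p(\R^{n+1})$.
\end{thm}

This is a consequence of a quantitative statement.

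\begin{thm}\label{thm_quant}
Let $l\geq1$ be an integer and let $\gamma_0>0$. There is $\tau>0$ such that for every rational $\gamma\geq\gamma_0$ one can find $n$, a polynomial $\phi$ on $\R^n$ and a neighbourhood $\mathcal U$ of the origin for which the following hold with every admissible $\psi$.
\begin{enumerate}
\item For every $\varepsilon>0$ we have $|\hat\mu(\Xi)|\leq C_\varepsilon(1+|\Xi|)^{-\gamma+\varepsilon}$.
\item If $1<p<\infty$ and \eqref{eqn_sobolev} holds, then $s\leq\gamma-\tau\left|\frac12-\frac1p\right|$.
\item If $2\leq p<\infty$ and \eqref{eqn_ls} holds, then
\begin{equation}\label{eqn_necessary}
s\leq\gamma-\tau\left(\frac12-\frac1p-\frac1{lp}\right).
\end{equation}
\item If $2\leq p<\infty$ and $\mathcal V_p$ is bounded on $L^p$, then \eqref{eqn_necessary} holds with $s=1/p$.
\end{enumerate}
\end{thm}

{\it Remark.} By (1) and (2), the supremum of the orders $s$ allowed in \eqref{eqn_sobolev} is $\gamma$ at $p=2$ and is strictly smaller at every other $p$. So the top edge of the trapezoid can shrink to a point, however slow the decay.

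Our results do not decide Conjecture \ref{conj_SIS} itself. They show that for no $h>2$ can it be proved in all dimensions through \eqref{eqn_ls} or through a bound for $\mathcal V_p$. In our examples $n$ is large and $p-h$ is small, and we have not optimised either.

\subsection{Main ingredients of proof}
Apart from basic Fourier analysis, we use only van der Corput's lemma \cite[Chapter VIII]{Stein} and the corresponding sublevel set estimate (see \cite{CCW}).

\begin{thm}[van der Corput]\label{thm_vdC}
Let $F$ be smooth and real on a bounded interval $I$, with $|F^{(k)}|\geq A>0$ there. Then
$$
|\{x\in I:|F(x)|\leq r\}|\leq C_k(r/A)^{1/k},\qquad r>0.
$$
If $k\geq2$, or if $k=1$ and $F'$ is monotone, then also
$$
\left|\int_Ie^{iF}a\right|\leq C_kA^{-1/k}\left(\|a\|_{L^\infty(I)}+\|a'\|_{L^1(I)}\right).
$$
\end{thm}

Integrating the first estimate gives
\begin{equation}\label{eqn_negative_power}
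\frac1{|I|}\int_I|F|^{-\theta}\leq C_{k,\theta}(A|I|^k)^{-\theta},\qquad0<\theta<1/k.
\end{equation}

\subsubsection{Main idea of proof}
The graph of a function $\sum_\alpha(z_\alpha-P_\alpha)^{m_\alpha}$, with large even $m_\alpha$, has a very flat valley along the submanifold $\{z_\alpha=P_\alpha\}$. Fix a vertical frequency $\lambda$. For horizontal frequencies with $|\xi_\alpha|\ll\lambda^{1/m_\alpha}$, integration across the valley produces little more than a constant factor. On these frequencies the hypersurface behaves like the floor of the valley, whose codimension can be as large as we please. A related effect, in which a singular weight makes a surface behave like a space curve, appears in \cite[Section 1.4]{G4}.

On the floor we use test functions with random signs, as in \cite{BGHS,BH}; this type of example goes back to Wolff \cite{Wolff}. Suppose that the floor contains $N$ separated caps, each realising the worst Fourier decay in its own direction. Then $N$ waves with disjoint supports can be carried to the same place, at a loss of $N^{1/2-1/p}$. Two further ideas are needed.

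First, the waves must stay together while $t$ varies. If the caps lie along a curve, they do so only for a time $N^{-1}$, which is the source of the restriction $p>4$ above. We instead arrange the caps in an $l$-dimensional grid, so that the time is $N^{-1/l}$. To do this we take for the $P_\alpha$ the monomials of degree at most $k$ in each of $l+1$ variables, apart from the constant and the top one. Phases of degree at most $k$ in each variable decay at order almost $1/k$, and a product of $k$-th powers attains this order on a cap that is small in every direction.

Second, these caps must account for the worst decay of the entire hypersurface. We give the floor the small height $u^{L-1}$ and take $u=|v|^2$, with $v$ in a space of high dimension. Polar coordinates then produce a large power of $u$ as a weight; Varchenko's example of an unstable oscillation index \cite{Var} uses a sum of squares in a similar way. The weight suppresses small $u$, while oscillation suppresses large $u$. The two effects balance at $u\sim\lambda^{-1/L}$, and that is where we place the caps.

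{\it Outline of the paper.} Section \ref{sec_notation} fixes conventions. In Section \ref{sec_reduction} we define $\phi$ and reduce Theorem \ref{thm_main} to Theorem \ref{thm_quant}, and parts (1)--(3) of the latter to two propositions. These are proved in Sections \ref{sec_decay} and \ref{sec_lower}. Section \ref{sec_variation} treats the variation operator. Section \ref{sec_appendix} is an appendix containing three elementary lemmas on oscillatory integrals.

\section{Notation}\label{sec_notation}
\begin{enumerate}
\item We put $\hat\mu(\Xi)=\int e^{-i\Xi\cdot\Gamma(x)}\psi(x)\,dx$ and $\|f\|_{L^p_s}=\|(1-\Delta)^{s/2}f\|_p$.
\item We fix $b\in C_c^\infty((-2,2))$ with $0\leq b\leq1$ and $b=1$ on $[-1,1]$.
\item The largest absolute value of a coordinate of $y$ is denoted by $|y|_\infty$.
\item The letter $\lambda$ denotes a large parameter. Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\phi$, $\psi$, the cutoff functions and the exponents, but not on $\lambda$. A term $o(1)$ tends to zero as $\lambda\to\infty$, uniformly in the other variables.
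\end{enumerate}

\section{Preliminary reductions}\label{sec_reduction}

\subsection{Reduction to Theorem \ref{thm_quant}}
Given $h>2$, choose $l$ so large that
$$
c_h:=\frac12-\frac1h-\frac1{lh}>0.
$$
Let $\tau$ be given by Theorem \ref{thm_quant} with $\gamma_0=1/h$, and take a rational $\gamma\in(1/h,1/h+\tau c_h)$. Part (1) gives \eqref{eqn_decay}. At $p=h$ the right side of \eqref{eqn_necessary} is less than $1/p$. This remains true for some $p>h$, and we choose $s$ strictly between the two numbers. Parts (2)--(4) now give Theorem \ref{thm_main}.

\subsection{The polynomial}\label{sec_polynomial}
Fix $l$ and $\gamma_0$, and choose an integer $k\geq3$ with $1/k<\gamma_0$. Write $\mathbf k=(k,\dots,k)\in\Z^l$, and let
$$
\mathcal A=\{\alpha=(i,\beta):0\leq i\leq k,\ \beta\in\{0,\dots,k\}^l\}\setminus\{(0,0),(k,\mathbf k)\}.
$$
Let $L$ be a multiple of $4(k+1)!$, so large that
$$
\gamma_1:=\frac1k+\frac1{kL}+\sum_{(i,\beta)\in\mathcal A}\frac{i+1}L<\gamma_0,
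$$
and put
$$
D=L-1,\qquad d=\frac Lk,\qquad\tau=\frac1{k(k+1)L}.
$$
Thus $\tau$ depends only on $l$ and $\gamma_0$. For $\alpha=(i,\beta)\in\mathcal A$, $u\in\R$ and $y\in\R^l$, define
$$
P_\alpha(u,y)=u^iy^\beta,\qquad m_\alpha=\frac L{i+1},\qquad Q(y)=\prod_{j=1}^l(1+y_j)^k.
$$

Now let $\gamma\geq\gamma_0$ be rational. Write $\gamma-\gamma_1=J_0/m_0$ with positive integers $J_0,m_0$, where $4$ divides $m_0$. Let $\mathcal I$ consist of $\mathcal A$ and $J_0$ additional indices, for which we set $P_\alpha=0$ and $m_\alpha=m_0$. Every $m_\alpha$ is a multiple of $4$, and
\begin{equation}\label{eqn_gamma}
\gamma=\kappa+\frac1k+\frac1{kL},\qquad\text{where }\kappa:=\sum_{\alpha\in\mathcal I}\frac1{m_\alpha}.
\end{equation}

Let $n=2d+l+\#\mathcal I$, and write $x=(v,y,z)\in\R^{2d}\times\R^l\times\R^{\mathcal I}$. From now on $u=|v|^2$. Our polynomial is
\begin{equation}\label{eqn_phi}
\phi(v,y,z)=u^DQ(y)+\sum_{\alpha\in\mathcal I}\big(z_\alpha-P_\alpha(u,y)\big)^{m_\alpha}.
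\end{equation}
The substitution $w_\alpha=z_\alpha-P_\alpha(u,y)$ preserves Lebesgue measure and fixes the origin. We write $\tilde\psi(v,y,w)$ for $\psi$ in the new coordinates, and take
$$
\mathcal U=\{|v|<1,\ |y|_\infty<1/2,\ |w|_\infty<1/2\}.
$$
Throughout the paper $R=\lambda^{1/L}$. By \eqref{eqn_gamma},
\begin{equation}\label{eqn_R}
\lambda^{-\gamma}=\lambda^{-\kappa}R^{-d-1/k},\qquad\lambda^{1/m_\alpha}=R^{i+1}\quad\text{for }\alpha=(i,\beta)\in\mathcal A.
\end{equation}

\subsection{Fixing the vertical frequency}
For $g\in C_c^\infty(\R^n)$ define
$$
U_tg(X)=\int_{\R^n}e^{-i\lambda t\phi(x)}g(X-tx)\psi(x)\,dx.
$$
Let $\chi_1\in C_c^\infty(\R)$ equal $1$ on a sufficiently large interval about the origin, and associate with $g$ the function
$$
f(X,X_{n+1})=e^{i\lambda X_{n+1}}\chi_1(X_{n+1})g(X).
$$
Then $\|f\|_p\sim\|g\|_p$, and for $1\leq t\leq2$ and $|X_{n+1}|\leq2$ we have
\begin{equation}\label{eqn_A_U}
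A_tf(X,X_{n+1})=e^{i\lambda(X_{n+1}-t)}U_tg(X).
\end{equation}

\begin{lem}\label{lem_freeze}
If $1<p<\infty$, $s\geq0$ and $1\leq t\leq2$, then
$$
\|U_tg\|_{L^p(\R^n)}\lesssim\lambda^{-s}\|A_tf\|_{L^p_s(\R^{n+1})}.
$$
\end{lem}

\begin{proof}
Let $b_\lambda(r)=e^{-i\lambda r}b(r)$. Every Schwartz seminorm of $(1+|\cdot-\lambda|^2)^{-s/2}\hat b$ is $O(\lambda^{-s})$, so $\|b_\lambda\|_{L^{p'}_{-s}(\R)}\lesssim\lambda^{-s}$. Integrating \eqref{eqn_A_U} against $b_\lambda(X_{n+1})$ therefore gives
$$
|U_tg(X)|\lesssim\lambda^{-s}\|A_tf(X,\cdot)\|_{L^p_s(\R)}.
$$
Take the $L^p$ norm in $X$. The lemma follows because $(1+\Xi_{n+1}^2)^{s/2}(1+|\Xi|^2)^{-s/2}$ is an $L^p$ multiplier, by the Marcinkiewicz theorem.
\end{proof}

\subsection{Reduction to two propositions}\label{sec_two}
The first proposition is part (1) of Theorem \ref{thm_quant}. The second supplies the test functions.

\begin{prop}\label{prop_decay}
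If $\psi\in C_c^\infty(\mathcal U)$ and $\varepsilon>0$, then $|\hat\mu(\Xi)|\lesssim(1+|\Xi|)^{-\gamma+\varepsilon}$.
\end{prop}

\begin{prop}\label{prop_lower}
Let $\psi$ be admissible, let $\lambda$ be sufficiently large, and put $\rho=\lambda^{-\tau/l}$. There are a number $W>0$, a family of $N\sim\lambda^\tau$ functions $g_a\in C_c^\infty(\R^n)$, and sets $\Omega_t\subseteq\R^n$ for $1\leq t\leq1+\rho/4$, with the following properties.
\begin{enumerate}
\item The $g_a$ have disjoint supports, $|g_a|\leq1$ and $|\supp g_a|\lesssim W$.
\item $|\Omega_t|\gtrsim W$.
\item If $X\in\Omega_t$ and $t\leq t'\leq t+\pi/\lambda$, then for every $a$,
$$
|U_tg_a(X)+U_{t'}g_a(X)|\gtrsim\lambda^{-\gamma}.
$$
\end{enumerate}
\end{prop}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{thm_quant}, assuming Proposition \ref{prop_lower}]
Since $A_1$ is a convolution, duality allows us to assume $p\geq2$. Since $\gamma>1/k>\tau$, we may also assume $s\geq0$. Let $g=\sum_a\epsilon_ag_a$, with independent random signs $\epsilon_a$. For every choice of signs,
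\begin{equation}\label{eqn_input}
\|g\|_p^p\lesssim NW.
\end{equation}
By orthogonality and H\"older's inequality,
\begin{equation}\label{eqn_signs}
\mathbb E\Big|\sum_a\epsilon_ac_a\Big|^p\geq\Big(\sum_a|c_a|^2\Big)^{p/2}
\end{equation}
for any complex numbers $c_a$. Taking $t'=t$ in Proposition \ref{prop_lower}, we get
\begin{equation}\label{eqn_output}
\mathbb E\|U_tg\|_p^p\gtrsim\lambda^{-\gamma p}N^{p/2}W,\qquad1\leq t\leq1+\rho/4.
\end{equation}

If \eqref{eqn_sobolev} holds, then Lemma \ref{lem_freeze}, \eqref{eqn_input} and \eqref{eqn_output} at $t=1$ give
$$
\lambda^{-\gamma}N^{\frac12-\frac1p}\lesssim\lambda^{-s}.
$$
If \eqref{eqn_ls} holds, we first integrate \eqref{eqn_output} in $t$, and obtain
$$
\lambda^{-\gamma}N^{\frac12-\frac1p}\rho^{\frac1p}\lesssim\lambda^{-s}.
$$
It remains to insert $N\sim\lambda^\tau$ and $\rho=\lambda^{-\tau/l}$, and let $\lambda\to\infty$.
\end{proof}

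\section{The Fourier decay estimate}\label{sec_decay}
This section is devoted to Proposition \ref{prop_decay}. We may assume that $0<\varepsilon<1/k$, and we put $\theta=1/k-\varepsilon$.

\subsection{Separation of variables}
Multiplying a measure by a test function convolves its Fourier transform with a Schwartz function, and so preserves the estimate we want. Hence it is enough to treat densities of the form
$$
\tilde\psi(v,y,w)=\chi_0(v)\prod_{j=1}^l\chi(y_j)\prod_{\alpha\in\mathcal I}\chi(w_\alpha),
$$
with $\chi_0\in C_c^\infty(\{|v|<1\})$ and $\chi\in C_c^\infty((-1/2,1/2))$.

Write $\Xi=(\eta,\eta',\xi,\lambda)$, where the four components are dual to $v$, $y$, $z$ and the vertical coordinate. If $|\Xi|\geq C|\lambda|$ with $C$ large, the gradient of the phase has size $\gtrsim|\Xi|$, and $\hat\mu(\Xi)$ decays rapidly. By conjugation, it therefore suffices to prove $|\hat\mu(\Xi)|\lesssim\lambda^{-\gamma+\varepsilon}$ for $\lambda\geq1$, uniformly in $\eta,\eta',\xi$.

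In the coordinates $(v,y,w)$ the integrals in the $w_\alpha$ factor out, and Lemma \ref{lem_one_variable} bounds each of them. We take absolute values in the $v$-integral and use polar coordinates. In view of \eqref{eqn_R}, the result is
\begin{equation}\label{eqn_separated}
|\hat\mu(\Xi)|\lesssim\lambda^{-\kappa}E\int_0^1|S(u)|u^{d-1}\,du,
\end{equation}
where
\begin{align*}
E&=\Big(1+\max_{\alpha=(i,\beta)\in\mathcal A}|\xi_\alpha|R^{-i-1}\Big)^{-1/3},\\
S(u)&=\int_{\R^l}e^{-iF_u(y)}\prod_{j=1}^l\chi(y_j)\,dy,\\
F_u(y)&=\lambda u^DQ(y)+\sum_{\alpha=(i,\beta)\in\mathcal A}\xi_\alpha u^iy^\beta+\eta'\cdot y.
\end{align*}

\subsection{Dyadic decomposition}
For $\nu=1,\frac12,\frac14,\dots$, let
$$
I_\nu=\int_{\nu/2}^\nu|S(u)|u^{d-1}\,du.
$$

\begin{lem}\label{lem_dyadic}
For every $\nu$ we have
\begin{equation}\label{eqn_general}
I_\nu\lesssim\lambda^{-\theta}\nu^{1/k}.
\end{equation}
If $\nu>1/R$, then moreover
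\begin{equation}\label{eqn_alternative}
I_\nu\lesssim\lambda^{-1/2}\nu^{d-D/2}\qquad\text{or}\qquad E\lesssim(R\nu)^{-(D-k)/3}.
\end{equation}
\end{lem}

\begin{proof}
The polynomial $F_u$ has degree at most $k$ in each $y_j$. Since $(k,\mathbf k)\notin\mathcal A$, the coefficient of $y^{\mathbf k}$ in $F_u$ is
$$
q(u)=\lambda u^D+\sum_{i=0}^{k-1}\xi_{(i,\mathbf k)}u^i.
$$
Whatever the value of $\xi$, we thus have $|q^{(k)}|\gtrsim\lambda\nu^{D-k}$ on $[\nu/2,\nu]$. Lemma \ref{lem_multidegree} gives $|S(u)|\lesssim|q(u)|^{-\theta}$, and then \eqref{eqn_negative_power} gives
$$
I_\nu\lesssim\nu^d(\lambda\nu^D)^{-\theta}.
$$
As $d-D\theta\geq d-D/k=1/k$, this proves \eqref{eqn_general}.

For \eqref{eqn_alternative}, let $c_1>0$ be a small constant. Suppose first that
$$
|\xi_\alpha|\nu^i\leq c_1\lambda\nu^D\qquad\text{for all }\alpha=(i,\beta)\in\mathcal A.
$$
We have $\partial_{y_1}^2Q\gtrsim1$ for $|y|_\infty\leq1/2$. If $c_1$ is small enough, it follows that $\partial^2_{y_1}F_u\gtrsim\lambda\nu^D$ there, for all $u\in[\nu/2,\nu]$. Theorem \ref{thm_vdC} in the variable $y_1$ gives $|S(u)|\lesssim(\lambda\nu^D)^{-1/2}$, and the first alternative holds.

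Otherwise, as $\lambda=R^{D+1}$ and $R\nu>1$, some $\alpha=(i,\beta)\in\mathcal A$ satisfies
$$
|\xi_\alpha|R^{-i-1}>c_1(R\nu)^{D-i}\geq c_1(R\nu)^{D-k}.
$$
This gives the second alternative.
\end{proof}

\subsection{Summation}
We split $\sum_\nu EI_\nu$ into three parts. By \eqref{eqn_general}, the terms with $\nu\leq1/R$ contribute
$$
\lesssim\lambda^{-\theta}R^{-1/k}=\lambda^\varepsilon R^{-d-1/k}.
$$
Since $k\geq3$, we have $d<D/2$. So the terms with $\nu>1/R$ that satisfy the first alternative in \eqref{eqn_alternative} contribute
$$
\lesssim\lambda^{-1/2}R^{D/2-d}=R^{-d-1/2}\leq R^{-d-1/k}.
$$
Since $(D-k)/3>1/k$, the remaining terms contribute
$$
\lesssim\lambda^{-\theta}\sum_{\nu>1/R}\nu^{1/k}(R\nu)^{-(D-k)/3}\lesssim\lambda^\varepsilon R^{-d-1/k}.
$$
Together with \eqref{eqn_separated} and \eqref{eqn_R}, this proves Proposition \ref{prop_decay}.

\section{The test functions}\label{sec_lower}
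We turn to Proposition \ref{prop_lower}. Let $c_0\in(0,1)$ be a small constant, to be fixed in Section \ref{sec_phases}, and set
$$
u_0=\frac{c_0}R,\qquad T=\lambda u_0^D=c_0^DR,\qquad\delta=u_0R^{-\frac1{k+1}},\qquad W=\rho^l\delta.
$$
By the definition of $\tau$,
\begin{equation}\label{eqn_scales}
\rho^{kl}=R^{-\frac1{k+1}},\qquad u_0^{d-1}\delta\rho^l=c_0^dR^{-d-\frac1k}.
\end{equation}
Choose $a_0\in(0,1/4)$ such that $\tilde\psi(v,y,0)\geq\psi(0)/2$ whenever $|v|,|y|_\infty\leq2a_0$. The index $a$ will run over $4\rho\Z^l\cap[-a_0,a_0]^l$, a set with $N\sim\rho^{-l}=\lambda^\tau$ elements.

\subsection{Degenerate phases}\label{sec_phases}
For $r\in\R$, let
$$
G(r)=r^D-\sum_{i=0}^k\binom Di(r-1)^i,
$$
so that $G(r)=O(|r-1|^{k+1})$ near $r=1$. Define
$$
\Psi_a(r,y)=G(r)Q(y)+\binom Dk(r-1)^k\prod_{j=1}^l(y_j-a_j)^k.
$$
The polynomial $\Psi_a-r^DQ$ has degree at most $k$ in each variable, and its two terms in $r^ky^{\mathbf k}$ cancel. Hence
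$$
\Psi_a(r,y)=r^DQ(y)+e_0+\sum_{\alpha=(i,\beta)\in\mathcal A}e_\alpha r^iy^\beta,
$$
with real coefficients that depend on $a$ and are bounded in terms of $k,l,L$. We define a frequency $\xi=\xi(a)\in\R^{\mathcal I}$ by
$$
\xi_\alpha=Te_\alpha u_0^{-i}\quad\text{for }\alpha=(i,\beta)\in\mathcal A,\qquad\xi_\alpha=0\quad\text{otherwise}.
$$
It is chosen so that
\begin{equation}\label{eqn_phase}
\lambda u^DQ(y)+\sum_{\alpha\in\mathcal I}\xi_\alpha P_\alpha(u,y)=T\Psi_a(u/u_0,y)-Te_0.
\end{equation}

We record two consequences of this choice. First, by \eqref{eqn_scales}, on the cap
\begin{equation}\label{eqn_cap}
|u-u_0|\leq3\delta,\qquad|y-a|_\infty\leq3\rho,
\end{equation}
both terms of $\Psi_a(u/u_0,y)$ are $O(R^{-1})$, with constants independent of $c_0$. Second, by \eqref{eqn_R}, the rescaled frequencies $\zeta_\alpha:=\xi_\alpha\lambda^{-1/m_\alpha}$ equal $e_\alpha c_0^{D-i}$ for $\alpha=(i,\beta)\in\mathcal A$, and vanish for the other indices.

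Let $c(t,\zeta)$ be the continuous function of Lemma \ref{lem_functional}; it satisfies $c(1,0)\neq0$. We can now fix $c_0$ so small that $|\zeta|_\infty\leq1$ and
\begin{equation}\label{eqn_small}
2T|\Psi_a(u/u_0,y)|\leq\frac1{10}\ \text{ on \eqref{eqn_cap}},\qquad\left|\frac{c(t',\zeta)}{c(1,0)}-1\right|\leq\frac1{10}\ \text{ for }1\leq t'\leq1+c_0.
\end{equation}

\subsection{The functions $g_a$ and the sets $\Omega_t$}
Denote the index $(1,0)\in\mathcal A$ by $*$, so that $P_*=u$. Let $\chi_2\in C_c^\infty(\R^{2d}\times\R^{\mathcal I})$ take values in $[0,1]$ and equal $1$ on a large fixed ball. Define
$$
g_a(v,y,z)=e^{i\xi(a)\cdot z}\chi_2(v,z)\,b\Big(\frac{z_*}\delta\Big)\prod_{j=1}^lb\Big(\frac{y_j+a_j}\rho\Big).
$$
Let $\Omega_t$ be the set of $X=(V,Y,Z)$ such that
$$
|V|\leq1,\qquad|Y|_\infty\leq\frac\rho4,\qquad|Z_*-tu_0|\leq\frac\delta4,\qquad|Z_\alpha|\leq1\ \text{ for }\alpha\neq*.
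$$
Properties (1) and (2) of Proposition \ref{prop_lower} are clear.

To prove (3), fix $a$, $t\in[1,1+\rho/4]$, $X\in\Omega_t$ and $t'\in[t,t+\pi/\lambda]$. If the ball above is large enough, the factor $\chi_2$ equals $1$ throughout the integral defining $U_{t'}g_a(X)$. Passing to the coordinates $(v,y,w)$ and using \eqref{eqn_phase}, we find
\begin{equation}\label{eqn_U}
U_{t'}g_a(X)=e^{i\xi\cdot Z+it'Te_0}\iint e^{-it'T\Psi_a(u/u_0,y)}B(y)H(v,y)\,dv\,dy.
\end{equation}
Here
$$
B(y)=\prod_{j=1}^lb\Big(\frac{Y_j-t'y_j+a_j}\rho\Big),\qquad\sigma=\sigma(v)=\frac{Z_*-t'u}\delta,
$$
and $H$ is the integral across the valley:
$$
H(v,y)=\int e^{-it'\sum_\alpha(\lambda w_\alpha^{m_\alpha}+\xi_\alpha w_\alpha)}\,b\Big(\sigma-\frac{t'w_*}\delta\Big)\tilde\psi(v,y,w)\,dw.
$$

\begin{lem}\label{lem_across}
We have
$$
\lambda^\kappa H(v,y)=c(t',\zeta)\,b(\sigma)\tilde\psi(v,y,0)+o(1)(1+|\sigma|)^{-d-1}.
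$$
\end{lem}

We first complete the argument, and prove the lemma in Section \ref{sec_proof_across}.

\subsection{Proof of Proposition \ref{prop_lower}}
For large $\lambda$ we have $1\leq t'\leq1+c_0\leq2$, and
$$
|Y+(1-t')a|_\infty\leq\rho/2,\qquad|Z_*-t'u_0|\leq\delta/2.
$$
Consequently $B(y)$ vanishes unless $|y-a|_\infty\leq3\rho$, and $b(\sigma)$ vanishes unless $|u-u_0|\leq3\delta$. Both equal $1$ when $|y-a|_\infty\leq\rho/4$ and $|u-u_0|\leq\delta/4$. By the choice of $a_0$, polar coordinates in $v$, and \eqref{eqn_scales},
\begin{equation}\label{eqn_mass}
M(t'):=\iint B(y)b(\sigma)\tilde\psi(v,y,0)\,dv\,dy\sim u_0^{d-1}\delta\rho^l\sim R^{-d-1/k}.
\end{equation}

Next we estimate the contribution of the error term in Lemma \ref{lem_across}. We have $1+|\sigma|\sim1+|u-u_0|/\delta$. Since $\delta\leq u_0$, we also have $u\leq u_0(1+|u-u_0|/\delta)$. Therefore
$$
\iint B(y)(1+|\sigma|)^{-d-1}\,dv\,dy\lesssim\rho^lu_0^{d-1}\int_0^\infty\Big(1+\frac{|u-u_0|}\delta\Big)^{-2}du\lesssim M(t').
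$$

Now insert Lemma \ref{lem_across} into \eqref{eqn_U}. The integrand in \eqref{eqn_mass} is nonnegative and supported in the cap \eqref{eqn_cap}, so \eqref{eqn_small} applies to the main term. Moreover $(t'-t)Te_0=O(R/\lambda)=o(1)$. It follows that
$$
U_{t'}g_a(X)=e^{i\xi\cdot Z+itTe_0}\,c(1,0)\,\lambda^{-\kappa}M(t')\big(1+\mathcal E(t')\big),
$$
where $|\mathcal E(t')|\leq(11/10)^2-1+o(1)\leq1/2$. The first two factors on the right do not depend on $t'$. Adding the same formula with $t'=t$, we conclude from \eqref{eqn_mass} and \eqref{eqn_R} that
$$
|U_tg_a(X)+U_{t'}g_a(X)|\geq\tfrac12|c(1,0)|\lambda^{-\kappa}\big(M(t)+M(t')\big)\gtrsim\lambda^{-\gamma}.
$$
This is property (3). \qed

\subsection{Proof of Lemma \ref{lem_across}}\label{sec_proof_across}
Substitute $w_\alpha=\lambda^{-1/m_\alpha}\omega_\alpha$. With $\Phi_\zeta$ as in Lemma \ref{lem_functional}, we get
$$
\lambda^\kappa H(v,y)=\int e^{-it'\Phi_\zeta(\omega)}\mathfrak a(\omega)\,d\omega,
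$$
where
$$
\mathfrak a(\omega)=b\Big(\sigma-\frac{t'\omega_*}\Lambda\Big)\,\tilde\psi\big(v,y,(\lambda^{-1/m_\alpha}\omega_\alpha)_\alpha\big),\qquad\Lambda=\delta R^2=c_0R^{\frac k{k+1}}.
$$
Let $\epsilon_\lambda$ be the largest of $\Lambda^{-1}$ and the numbers $\lambda^{-1/m_\alpha}$, so that $\epsilon_\lambda=o(1)$. Every derivative of $\mathfrak a$ of positive order is $O(\epsilon_\lambda)$, and hence $|\mathfrak a(\omega)-\mathfrak a(0)|\lesssim\epsilon_\lambda|\omega|$.

On the support of $\mathfrak a-\mathfrak a(0)$ we have either $|\sigma|\leq2$ or $|\sigma-t'\omega_*/\Lambda|\leq2$. In both cases $1+|\sigma|\lesssim1+|\omega|$. In the notation \eqref{eqn_norm}, this shows that
$$
\|\mathfrak a-\mathfrak a(0)\|_{(d+2)}\lesssim\epsilon_\lambda(1+|\sigma|)^{-d-1}.
$$
Since $\mathfrak a(0)=b(\sigma)\tilde\psi(v,y,0)$, Lemma \ref{lem_functional} finishes the proof. \qed

\section{The variation operator}\label{sec_variation}
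It remains to prove part (4) of Theorem \ref{thm_quant}. Take $g=\sum_a\epsilon_ag_a$ as in Section \ref{sec_two}, with its associated function $f$, and let $t_j=1+\pi j/\lambda$. The factor $e^{-i\lambda t}$ in \eqref{eqn_A_U} changes sign from $t_j$ to $t_{j+1}$. Thus, for $|X_{n+1}|\leq2$ and $t_{j+1}\leq 2$,
$$
|A_{t_{j+1}}f-A_{t_j}f|(X,X_{n+1})=|U_{t_j}g(X)+U_{t_{j+1}}g(X)|.
$$
There are $\sim\lambda\rho$ indices $j\geq0$ with $t_j\leq1+\rho/4$. Summing over them and applying \eqref{eqn_signs} and Proposition \ref{prop_lower}, we obtain
$$
\mathbb E\|\mathcal V_pf\|_p^p\geq\sum_j\int_{\Omega_{t_j}}\mathbb E|U_{t_j}g+U_{t_{j+1}}g|^p\gtrsim\lambda\rho\,\lambda^{-\gamma p}N^{p/2}W.
$$
If $\mathcal V_p$ is bounded on $L^p$, comparison with \eqref{eqn_input} gives
$$
\lambda^{-\gamma}N^{\frac12-\frac1p}\rho^{\frac1p}\lesssim\lambda^{-\frac1p}.
$$
Letting $\lambda\to\infty$ yields \eqref{eqn_necessary} with $s=1/p$. This completes the proofs of Theorems \ref{thm_quant} and \ref{thm_main}.

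\section{Appendix}\label{sec_appendix}

\subsection{Two consequences of van der Corput's lemma}
Both estimates below are classical; for the second, compare \cite{ACK}.

\begin{lem}\label{lem_one_variable}
Let $m\geq4$ be even and let $\chi\in C_c^\infty(\R)$. For $\lambda\geq1$ and $\xi\in\R$,
$$
\left|\int e^{-i(\lambda w^m+\xi w)}\chi(w)\,dw\right|\lesssim\lambda^{-1/m}\big(1+|\xi|\lambda^{-1/m}\big)^{-1/3}.
$$
\end{lem}

\begin{proof}
Substitute $w=\lambda^{-1/m}\omega$. This produces the factor $\lambda^{-1/m}$ and does not change the supremum or the total variation of the amplitude. The new phase is $F(\omega)=\omega^m+\zeta\omega$, with $\zeta=\xi\lambda^{-1/m}$. Since $F^{(m)}=m!$, the new integral is $O(1)$.

Suppose that $|\zeta|\geq1$. On the interval where $m|\omega|^{m-1}\leq|\zeta|/2$, the function $F'$ is monotone and $|F'|\geq|\zeta|/2$. On the two complementary intervals, $F''\gtrsim|\zeta|^{(m-2)/(m-1)}\geq|\zeta|^{2/3}$. Theorem \ref{thm_vdC} bounds the three contributions by $O(|\zeta|^{-1/3})$.
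\end{proof}

\begin{lem}\label{lem_multidegree}
Let $k\geq 2$, $0<\theta<1/k$ and $\chi\in C_c^\infty((-1/2,1/2))$. Let $F$ be a real polynomial on $\R^l$ of degree at most $k$ in each variable, and let $q$ be its coefficient of $y_1^k\cdots y_l^k$. Then
$$
\left|\int e^{-iF(y)}\prod_{j=1}^l\chi(y_j)\,dy\right|\leq C_{k,l,\theta,\chi}|q|^{-\theta}.
$$
\end{lem}

\begin{proof}
Let $q_j(y_{j+1},\dots,y_l)$ be the coefficient of $y_1^k\cdots y_j^k$ in $F$, so that $q_l=q$. By Theorem \ref{thm_vdC}, the integral in $y_1$ is
$$
\lesssim\min\{1,|q_1|^{-1/k}\}\leq|q_1|^{-\theta}.
$$
For $j<l$ we have $\partial_{y_{j+1}}^kq_j=k!\,q_{j+1}$, so \eqref{eqn_negative_power} gives
$$
\int_{-1/2}^{1/2}|q_j|^{-\theta}\,dy_{j+1}\lesssim|q_{j+1}|^{-\theta}.
$$
Now integrate in $y_2,\dots,y_l$ in turn.
\end{proof}

\subsection{Integration across the valley}
Let $\mathcal I$ be a finite set and let $m_\alpha\geq4$ be even integers. For $\omega,\zeta\in\R^{\mathcal I}$ put
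$$
\Phi_\zeta(\omega)=\sum_{\alpha\in\mathcal I}(\omega_\alpha^{m_\alpha}+\zeta_\alpha\omega_\alpha).
$$
For an integer $j\geq1$ and a smooth function $\mathfrak a$ on $\R^{\mathcal I}$, let $K=j+\#\mathcal I+1$ and define
\begin{equation}\label{eqn_norm}
\|\mathfrak a\|_{(j)}=\max_{|\beta|\leq K}\ \sup_\omega\,(1+|\omega|)^{-j}|\partial^\beta\mathfrak a(\omega)|.
\end{equation}

\begin{lem}\label{lem_functional}
There is a continuous function $c(t,\zeta)$ on $[1,2]\times[-1,1]^{\mathcal I}$, with $c(1,0)\neq0$, such that for every $j\geq1$ and every Schwartz function $\mathfrak a$,
$$
\left|\int e^{-it\Phi_\zeta}\mathfrak a-c(t,\zeta)\mathfrak a(0)\right|\leq C_j\|\mathfrak a-\mathfrak a(0)\|_{(j)},
$$
uniformly in $t$ and $\zeta$.
\end{lem}

\begin{proof}
Outside a fixed ball we have $|\nabla\Phi_\zeta|\gtrsim|\omega|$, and $|\partial^\beta\Phi_\zeta|\lesssim|\nabla\Phi_\zeta|$ for $|\beta|\geq1$. In that region the vector field $\nabla\Phi_\zeta/|\nabla\Phi_\zeta|^2$ and all its derivatives are therefore $O(|\omega|^{-1})$. Let $\chi_3\in C_c^\infty$ equal $1$ on a neighbourhood of the closed ball, and set
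\begin{align*}
\mathcal L\mathfrak a&=\frac1{it}\operatorname{div}\left(\frac{\mathfrak a\,\nabla\Phi_\zeta}{|\nabla\Phi_\zeta|^2}\right),\\
\mathcal J(\mathfrak a)&=\int e^{-it\Phi_\zeta}\Big(\chi_3\mathfrak a+\mathcal L^K\big((1-\chi_3)\mathfrak a\big)\Big).
\end{align*}
The integrand is $O((1+|\omega|)^{j-K}\|\mathfrak a\|_{(j)})$, so $|\mathcal J(\mathfrak a)|\lesssim\|\mathfrak a\|_{(j)}$. For Schwartz $\mathfrak a$, integration by parts shows that $\mathcal J(\mathfrak a)=\int e^{-it\Phi_\zeta}\mathfrak a$. By linearity, the stated inequality holds with $c(t,\zeta)=\mathcal J(1)$. This function is continuous by dominated convergence.

Finally, the Schwartz functions $e^{-\epsilon\Phi_0}$ tend to $1$ in the norm \eqref{eqn_norm} as $\epsilon\to0^+$. Thus
$$
c(t,\zeta)=\lim_{\epsilon\to0^+}\int e^{-it\Phi_\zeta-\epsilon\Phi_0},
$$
which does not depend on $j$. In particular,
$$
c(1,0)=\prod_{\alpha\in\mathcal I}\left(e^{-\frac{i\pi}{2m_\alpha}}\int_\R e^{-r^{m_\alpha}}\,dr\right)\neq0.
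$$
\end{proof}

\end{document}
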